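\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\let\le\leqslant
\let\ge\geqslant

\title[Long induced paths in sparse graphs: a greedy proof]{Long induced paths in sparse graphs:\\ a greedy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a graph has a path of order $n$ and no $K_{t,t}$ subgraph. How long an \emph{induced} path must it have? Duron, Esperet, and Raymond obtained the lower bound $(\log\log n)^{1/5-o(1)}$, and Hunter, Milojevi\'c, Sudakov, and Tomon improved it to $\Omega(\log\log n/\log\log\log n)$ with a shorter proof. We give a one-page proof, made of a greedy construction and a breadth-first search, which yields the stronger bound $\log\log n/(3\log t)$.

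A change in the greedy rule extends the argument to forbidden ordered subgraphs: every ordered graph whose exclusion forces unboundedly long induced paths forces induced paths of order $\Omega(\log\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

In 1982, Galvin, Rival, and Sands discovered that a long path forces a long induced path as soon as large bicliques are absent.

\begin{theorem}[\cite{GRS}]\label{th:grs}
For each positive integer $t$, there is a function $f\colon\N\to\N$ tending to infinity such that any graph with a path of order $n$ and without a $K_{t,t}$ subgraph has an induced path of order at least $f(n)$.
\end{theorem}

Their argument applies Ramsey's theorem to quadruples of vertices and gives a triply logarithmic function $f$. The theorem was later found independently by Atminas, Lozin, and Razgon \cite{ALR}. The first doubly logarithmic bound is the main theorem of Duron, Esperet, and Raymond \cite{DER}, who analyzed a product of four colorings of triples.

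\begin{theorem}[\cite{DER}]\label{th:der}
In Theorem~\ref{th:grs} one can take $f(n)=c\,(\log\log n/\log\log\log n)^{1/5}$, where $c>0$ depends only on $t$.
\end{theorem}

The simplest proof of Theorem~\ref{th:der} that we know of is due to Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}, and it also raises the exponent from $1/5$ to $1$. It has two cases. If the graph is $d$-degenerate for $d=(\log\log n)^{2t}$, then two rounds of breadth-first search, following Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}, give an induced path of order $\Omega(\log\log n/\log d)$. Otherwise some induced subgraph has large minimum degree. There, codegrees are controlled with the K\H{o}v\'ari--S\'os--Tur\'an theorem, and a stationary random walk is shown to be an induced path with positive probability.

In the other direction, Cou\"etoux, Defrain, and Raymond \cite{CDR}, improving on \cite{DR}, constructed for infinitely many $n$ a $2$-degenerate graph (hence with no $K_{3,3}$ subgraph) that has a path of order $n$ and whose induced paths all have order $O(\log\log n\cdot\log\log\log n)$.

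We give a direct proof of the following statement. It contains Theorem~\ref{th:der}, and it improves the bound of \cite{HMST} by a factor of $\log\log\log n$.

\begin{theorem}\label{th:main}
Let $t,n\ge 2$ be integers, let $G$ be a graph with no $K_{t,t}$ subgraph, and let $P$ be a path of order $n$ in $G$. Then $G$ has an induced path of order at least
\[
\frac{\log\log n}{3\log t}.
\]
This path can be chosen so that its vertices lie on $P$, in the same order as on $P$.
\end{theorem}

The idea is that the degeneracy of $G$ does not matter. Even if it is large, a greedy procedure finds a path of almost logarithmic order in which each vertex has at most $t$ earlier neighbors (Lemma~\ref{lem:greedy}). One breadth-first search inside this path finishes the proof (Lemma~\ref{lem:bfs}). Thus the dense case of \cite{HMST} disappears, together with its extremal and probabilistic tools, and Ramsey's theorem is not used either.

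Several ingredients are borrowed. Lemma~\ref{lem:bfs}, and the plan of applying it to an intermediate path, come from \cite{NO}; we follow the presentation in \cite{HMST}. Growing a path while keeping a large connected set ahead of it is in the spirit of Gy\'arf\'as's path argument \cite{Gya}, and nested subpaths are used in \cite{DER} to treat forbidden matchings. Counting the vertices with $t$ neighbors in a small set is standard. Scott, Seymour, and Spirkl \cite{SSS} use such a count in wide rooted trees, and Atminas and Lozin \cite{AL} remark that, without large bicliques, each level of a suitable wide tree is linked to boundedly many earlier levels. To our knowledge, the new point is to cut the given path exactly at these few vertices. Every piece then starts at a neighbor of the last vertex chosen, so the construction can always go on.

\subsection*{Forbidden patterns}
A path $P$ in a graph $G$ orders its own vertex set. Following \cite{DER}, we say that $(G,P)$ \emph{avoids} an ordered graph $H$ if $H$ is not an ordered subgraph of $G[V(P)]-E(P)$. Let $g_H(n)$ be the largest integer such that $G$ has an induced path of that order whenever $|P|=n$ and $(G,P)$ avoids $H$. It is proved in \cite{DER} that $g_H$ is either bounded or at least $(\log\log\log n)^{1/3-o(1)}$. That paper also asks whether $g_H(n)=\Omega(\log\log n)$ when $H$ is bipartite with one side entirely before the other. A variant of our greedy rule gives this bound for every pattern for which it could hold.

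\begin{corollary}\label{cor:dicho}
Every ordered graph $H$ satisfies $g_H(n)=\Omega(\log\log n)$ or $g_H(n)=O(1)$.
\end{corollary}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and proves the breadth-first search lemma, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{th:main}. These two sections use no outside result. Section~\ref{sec:pattern}, which is not needed for Theorem~\ref{th:main}, deals with patterns. Some questions are collected in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\log$ is the binary logarithm. The \emph{order} $|P|$ of a path $P$ is its number of vertices. Given a path $P$ in a graph $G$, we write $u\prec v$ if $u$ comes before $v$ on $P$. A path $q_1\dots q_\ell$ of $G$ is \emph{increasing} if its vertices lie on $P$ and $q_1\prec\dots\prec q_\ell$. It is \emph{$d$-sparse} if every $q_j$ has at most $d$ neighbors in $G$ among $q_1,\dots,q_{j-1}$.

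\begin{lemma}[\cite{NO}; see also \cite{HMST}]\label{lem:bfs}
Let $d\ge2$. If $G$ has a $d$-sparse increasing path of order $\ell$, then it has an increasing induced path whose order $k$ satisfies $\ell<d^k$.
\end{lemma}

\begin{proof}
Let $q_1\dots q_\ell$ be the given path, and orient each edge $q_iq_j$ of $G$ with $i<j$ from $q_j$ to $q_i$. Out-degrees are at most $d$, and every $q_i$ can be reached from $q_\ell$. For each $i$, fix a shortest directed path from $q_\ell$ to $q_i$. It is induced in $G$: indices decrease along it, so a chord would be a directed shortcut. If $k$ is the largest order of these $\ell$ paths, then $\ell\le 1+d+\dots+d^{k-1}<d^k$. A path of order $k$ among them, read backwards, is as required.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{th:main}}{Proof of the main theorem}}\label{sec:proof}

Let $G$, $P$, $t$, and $n$ be as in Theorem~\ref{th:main}.

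\subsection{Finding a sparse path}

\begin{lemma}\label{lem:greedy}
The graph $G$ has a $t$-sparse increasing path whose order $\ell$ satisfies $n\le(\ell!)^t$.
\end{lemma}

\begin{proof}
We construct nested subpaths $P=P_1\supset P_2\supset\cdots$ and write $q_i$ for the first vertex of $P_i$. We maintain the following property, which is trivial for $i=1$:
\begin{equation}\label{eq:inv}
\text{each vertex of $P_i-q_i$ has fewer than $t$ neighbors among $q_1,\dots,q_{i-1}$.}\tag{$\star$}
\end{equation}

Suppose that $|P_i|\ge2$. Call a vertex of $P_i-q_i$ \emph{heavy} if it has at least $t$ neighbors among $q_1,\dots,q_i$. By \eqref{eq:inv}, every heavy vertex is adjacent to $q_i$. Since any $t$ vertices have at most $t-1$ common neighbors, there are at most $(t-1)\binom it<i^t$ heavy vertices. Cut $P_i-q_i$ just before each heavy vertex. This leaves at most $i^t$ pieces, and we let $P_{i+1}$ be a largest one (see Figure~\ref{fig:step}). Then:
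\begin{itemize}
\item no vertex of $P_{i+1}-q_{i+1}$ is heavy, which is \eqref{eq:inv} for $i+1$;
\item $q_{i+1}$ is heavy or is the successor of $q_i$ on $P$, so it is adjacent to $q_i$;
\item $q_{i+1}$ has at most $t$ neighbors among $q_1,\dots,q_i$, by \eqref{eq:inv};
\item $|P_i|\le 1+i^t|P_{i+1}|\le(i+1)^t|P_{i+1}|$.
\end{itemize}
The construction stops when $|P_\ell|=1$. By the second and third items, $q_1\dots q_\ell$ is a $t$-sparse increasing path, and by the fourth, $n=|P_1|\le(\ell!)^t$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=0,minimum size=5pt},
 hv/.style={circle,draw,fill=white,inner sep=0,minimum size=6pt}]
\draw[dotted] (0,0)--(3,0);
\draw (3,0)--(5,0);
\draw (5.6,0)--(6.6,0);
\draw[line width=2pt] (7.2,0)--(10.4,0);
\draw (11,0)--(12,0);
\foreach \x in {5.6,7.2,11}{
  \draw[gray] (3,0) to[bend left=30] (\x,0);
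  \node[hv] at (\x,0) {};
}
\node[dot,label=below:{$q_1$}] at (0,0) {};
\node[dot,label=below:{$q_i$}] at (3,0) {};
\node[dot] at (3.6,0) {};
\node at (7.2,-0.42) {$q_{i+1}$};
\node at (9,-0.42) {$P_{i+1}$};
\end{tikzpicture}
\caption{One step of the construction. Heavy vertices are white. Each piece of $P_i-q_i$ starts at a neighbor of $q_i$.}\label{fig:step}
\end{figure}

\subsection{Concluding the proof}
Apply Lemma~\ref{lem:bfs} with $d=t$ to the path of Lemma~\ref{lem:greedy}. We get an increasing induced path of order $k$, where $\ell<t^k$, and
\begin{equation}\label{eq:final}
\log n\le t\ell\log\ell\le t\ell^2<t^{2k+1}\le t^{3k}.
\end{equation}
Hence $k>\log\log n/(3\log t)$, and Theorem~\ref{th:main} is proved.\qed

\medskip

Theorem~\ref{th:der} follows, because $(\log\log n/\log\log\log n)^{1/5}\le\log\log n$ for $n\ge16$ and smaller values of $n$ only affect the constant. (For $t=1$ the graph has no edges.)

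\begin{remark}\label{rem:const}
The first inequality of \eqref{eq:final} also gives $\log n<t^{k+1}k\log t$, so for fixed $t$ we have $k\ge(1-o(1))\log\log n/\log t$. As $d$-degenerate graphs have no $K_{d+1,d+1}$ subgraph, this asymptotically recovers the bound $\log\log n/\log(d+1)$ proved for them in \cite{NO}.
\end{remark}

\section{Forbidden patterns}\label{sec:pattern}

\subsection{Half-graphs}
As in \cite{DER}, the \emph{ordered half-graph} $\HH_h$ has vertices $a_1\prec b_1\prec\dots\prec a_h\prec b_h$ and edges $a_ib_j$ for all $i<j$. A graph avoiding it may contain large bicliques, so heavy vertices can be numerous. We cut instead at the \emph{first} common neighbor of each small set. Making one choice for each small set that contains the newest vertex is reminiscent of the Erd\H{o}s--Rado proof of Ramsey's theorem \cite{ER}.

\begin{lemma}\label{lem:half}
Let $h\ge1$ and let $P$ be a path of order $n$ in a graph $G$. If $(G,P)$ avoids $\HH_h$, then $G$ has a $2h$-sparse increasing path whose order $\ell$ satisfies $n\le(\ell!)^h$.
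\end{lemma}

\begin{proof}
We again construct subpaths $P=P_1\supset P_2\supset\cdots$ with first vertices $q_1,q_2,\dots$, until $|P_\ell|=1$. At step $i$, consider each set $A\subseteq\{q_1,\dots,q_i\}$ with $q_i\in A$ and $|A|\le h$. If the vertices of $A$ have a common neighbor in $P_i-q_i$, \emph{mark} the first one. At most $i^h$ vertices are marked, all are adjacent to $q_i$, and the first vertex of $P_i-q_i$ is among them (take $A=\{q_i\}$). Cut $P_i-q_i$ just before each marked vertex, and let $P_{i+1}$ be a largest piece. There are at most $i^h$ pieces, each starting at a marked vertex. So, as in Lemma~\ref{lem:greedy}, $q_1\dots q_\ell$ is an increasing path and $n\le(\ell!)^h$.

Suppose that some $q_m$ has more than $2h$ neighbors among $q_1,\dots,q_{m-1}$. By taking every second one, we find $h$ of them, $a_1\prec\dots\prec a_h$, no two of which are consecutive on $q_1\dots q_\ell$. Fix $j\in\{1,\dots,h\}$, and let $i$ be such that $a_j=q_i$. The set $A=\{a_1,\dots,a_j\}$ has the common neighbor $q_m$, which lies in $P_{i+1}$. So at step $i$ we marked a common neighbor $b_j$ of $A$ with $q_i\prec b_j\preceq q_m$. No vertex of $P_{i+1}-q_{i+1}$ was marked at that step, hence $b_j\preceq q_{i+1}$. In particular $b_j\prec a_{j+1}$ if $j<h$.

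Thus $a_1\prec b_1\prec\dots\prec a_h\prec b_h$. For $i<j$ the pair $a_ib_j$ is an edge of $G$, and it is not an edge of $P$ because $b_i$ lies between its ends. This contradicts the assumption that $(G,P)$ avoids $\HH_h$.
\end{proof}

\begin{theorem}\label{th:half}
Let $h\ge1$ and let $P$ be a path of order $n\ge2$ in a graph $G$. If $(G,P)$ avoids $\HH_h$, then $G$ has an increasing induced path of order at least $\log\log n/(3\log(2h))$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:half} and~\ref{lem:bfs} give an increasing induced path of order $k$ with $\ell<(2h)^k$, and so $\log n\le h\ell^2<(2h)^{3k}$.
\end{proof}

\subsection{General patterns}
The reduction to half-graphs and the example below are taken from \cite{DER}.

\begin{proof}[Proof of Corollary~\ref{cor:dicho}]
Let $u_1\prec\dots\prec u_h$ be the vertices of $H$. Suppose first that none of them has both an earlier and a later neighbor. Send $u_i$ to $b_i$ if it has an earlier neighbor, and to $a_i$ otherwise. This embeds $H$ in $\HH_h$ as an ordered subgraph, so $g_H(n)=\Omega(\log\log n)$ by Theorem~\ref{th:half}.

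Suppose now that some vertex of $H$ has both an earlier and a later neighbor. Let $G$ be the bipartite graph on $\{1,\dots,n\}$ in which an odd vertex $i$ is adjacent to all even vertices $j\ge i-1$, and let $P$ be the path $1,2,\dots,n$. In $G-E(P)$, odd vertices have only later neighbors and even vertices have only earlier ones, so $(G,P)$ avoids $H$. The neighborhoods of the odd vertices are nested, so $G$ has no induced matching with two edges, and hence no induced path of order $5$. Therefore $g_H(n)\le4$.
\end{proof}

\section{Open problems}\label{sec:open}

Up to factors depending on $d$, $t$, and $h$, the known bounds now agree in the three settings below. The upper bound is the construction of \cite{CDR}. It applies to the last row because $\HH_6$ contains $K_{3,3}$.

\medskip
\begin{center}
\begin{tabular}{lll}
setting & lower bound & upper bound\\
\hline
$d$-degenerate, $d\ge2$ & $\log\log n$ \cite{NO} & $\log\log n\cdot\log\log\log n$\\[0.3em]
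no $K_{t,t}$ subgraph, $t\ge3$ & $\log\log n$ (Theorem~\ref{th:main}) & $\log\log n\cdot\log\log\log n$\\[0.3em]
avoiding $\HH_h$, $h\ge6$ & $\log\log n$ (Theorem~\ref{th:half}) & $\log\log n\cdot\log\log\log n$
\end{tabular}
\end{center}
\medskip

It remains to decide whether the factor $\log\log\log n$ can be removed from the upper bound. Since our induced paths are increasing, a possibly easier question is whether $\log\log n$ is the right order of magnitude for increasing induced paths.

\begin{thebibliography}{HMST24}

\bibitem[AL22]{AL}
A.~Atminas and V.~Lozin.
A dichotomy for graphs of bounded degeneracy.
arXiv:2206.09252, 2022.

\bibitem[ALR12]{ALR}
A.~Atminas, V.~Lozin, and I.~Razgon.
Linear time algorithm for computing a small biclique in graphs without long induced paths.
In \emph{Algorithm Theory -- SWAT 2012}, pages 142--152. Springer, 2012.

\bibitem[CDR25]{CDR}
B.~Cou\"etoux, O.~Defrain, and J.-F.~Raymond.
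A quasi-optimal upper bound for induced paths in sparse graphs.
arXiv:2507.22509, 2025.

\bibitem[DER24]{DER}
J.~Duron, L.~Esperet, and J.-F.~Raymond.
Long induced paths in sparse graphs and graphs with forbidden patterns.
arXiv:2411.08685, 2024.

\bibitem[DR24]{DR}
O.~Defrain and J.-F.~Raymond.
Sparse graphs without long induced paths.
\emph{J. Combin. Theory Ser. B}, 166:30--49, 2024.

\bibitem[ER52]{ER}
P.~Erd\H{o}s and R.~Rado.
Combinatorial theorems on classifications of subsets of a given set.
\emph{Proc. London Math. Soc. (3)}, 2:417--439, 1952.

\bibitem[GRS82]{GRS}
F.~Galvin, I.~Rival, and B.~Sands.
A Ramsey-type theorem for traceable graphs.
\emph{J. Combin. Theory Ser. B}, 33(1):7--16, 1982.

\bibitem[Gy\'a87]{Gya}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Applicationes Mathematicae}, 19(3--4):413--441, 1987.

\bibitem[HMST24]{HMST}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon.
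Long induced paths in $K_{s,s}$-free graphs.
arXiv:2411.19173, 2024.

\bibitem[NO12]{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\emph{Sparsity: Graphs, Structures, and Algorithms}.
Springer, 2012.

\bibitem[SSS21]{SSS}
A.~Scott, P.~Seymour, and S.~Spirkl.
Polynomial bounds for chromatic number. I. Excluding a biclique and an induced tree.
arXiv:2104.07927, 2021.

\end{thebibliography}

\end{document}
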